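# Shrinking squares and the Falconer conjecture for polygonal norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konyagin and Łaba showed that if the unit ball of a planar norm is a polygon with $2K$ sides, then some set of Hausdorff dimension at least $K/(K-1)$ has a distance set of Lebesgue measure 0. Falconer later raised the dimension to 2. We give a short elementary proof of the result with dimension 2. The set is obtained by repeatedly quartering a square and occasionally shrinking the pieces.

Mathematics Subject Classification: 28A78.

## §0. INTRODUCTION

Falconer's distance conjecture [F86] predicts that the Euclidean distances between points of a compact planar set of dimension greater than 1 fill a set of positive length. This was proved for dimension greater than $4/3$ by Wolff [W99], and for dimension greater than $5/4$ by Guth, Iosevich, Ou and Wang [GIOW20]. A proof of the full conjecture was released in 2026 [O26]; see also [ILLLR26].

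The question makes sense in any finite-dimensional normed space $X$. Write $BX$ for the unit ball of $X$, and for $E\subset X$ put
$$\Delta_X(E)=\{\|x-x'\|_X:\ x,x'\in E\}.$$
Throughout, $\dim$ stands for Hausdorff dimension and $|\cdot|_1$ for Lebesgue measure on the line.

The $5/4$ theorem remains true when $\partial BX$ is smooth and positively curved [GIOW20], but polygons behave quite differently. For any symmetric convex $2K$-gon $BX$, Konyagin and Łaba [KŁ04, Theorem 1] constructed $E\subset[0,1]^2$ with $\dim(E)\ge K/(K-1)$ and $|\Delta_X(E)|_1=0$. They reached dimension 2 when the sides have algebraic slopes [KŁ06], and, by Diophantine approximation on manifolds, for almost all slopes [KŁ04, Theorem 3]. Since $K/(K-1)\le2$, all these statements are contained in the following one, which is due to Falconer [F05]. Our aim is to prove it simply.

**Theorem 1.** *Suppose that $BX$ is a symmetric convex polygon. Then some compact set $E\subset[0,1]^2$ satisfies $\dim(E)=2$ and $|\Delta_X(E)|_1=0$.*

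Falconer derived this, in every dimension, from an estimate for the typical dimension of the intersection of one set with homothetic copies of another. Bishop, Drillick and Ntalampekos [BDN21] treated unit balls with countably many extreme points. Altaf, Bushling and Wilson [ABW23] obtained sets of any dimension $s\in[1,2)$ with distance sets of dimension $s-1$. They prescribe blocks of binary digits of the projections, and then use Kolmogorov complexity to estimate the size of the set that remains.

In our proof nothing is discarded, so there is no need to estimate what remains. We move each square of a Cantor construction into position by shrinking it towards one of its own points (Lemma 1.1). The $n$-th generation then has exactly $4^n$ squares, whose common size does not depend on the polygon. The argument needs no separation estimate, Diophantine input, generic parameter, intersection theorem or complexity theory.

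The other ingredients have been used before. Confining distances to a thin neighbourhood of an arithmetic progression goes back to the lattice example in [F86]. Attending to one side of the polygon at a time is explicit in [ABW23] and, as we recall it, also underlies [BDN21]. The construction closest to ours is that of Yavicoli [Y17], who follows Keleti [Ke08] and Maga [Ma10] in building large sets that avoid linear patterns. She also interrupts a dyadic subdivision at sparse steps in order to place smaller cubes near a lattice, and our lower bounds for the size of $E$ follow her scheme. Our contribution is the one-step shrinking lemma and its use, within that scheme, for the distance problem. (We have not had the full texts of [F05] and [BDN21] at hand, so the comparison with them concerns methods rather than details.)

Changing only the steps at which we shrink gives a finer statement. Let $H^h$ denote the Hausdorff measure associated with a continuous increasing function $h$ with $h(0)=0$.

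**Theorem 2.** *Let $X=(\mathbb R^d,\|\cdot\|_X)$. Suppose that there are countably many nonzero vectors $b_k$ such that, for each $x$, we have $\|x\|_X=|x\cdot b_k|$ for some $k$. If $h(r)/r^d\to\infty$ as $r\to0$, then some compact set $E\subset[0,1]^d$ satisfies $H^h(E)>0$ and $|\Delta_X(E)|_1=0$.*

The conclusion fails for $h(r)=r^d$, since by Steinhaus's theorem $E-E$ contains a ball whenever $E$ has positive volume.

## §1. PROOF OF THEOREM 1

All squares are closed and have sides parallel to the axes. We write $A-A=\{a-a':a,a'\in A\}$ and $A\cdot v=\{a\cdot v:a\in A\}$. Call a vector $v$ *normalized* if the absolute values of its coordinates add up to 1. For such $v$ and any square $Q$ of side $r$, the set $Q\cdot v$ is a closed interval of length $r$.

Choose nonzero vectors $b_1,\dots,b_K$, one normal to each pair of opposite sides of $BX$, so that $\|x\|_X=\max_k|x\cdot b_k|$. As $E-E$ is symmetric for any set $E$,
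$$\Delta_X(E)\subset\bigcup_k\,(E-E)\cdot b_k.\tag{1.1}$$
Let $v_1,v_2,\dots$ be a sequence of normalized vectors in which a multiple of each $b_k$ occurs infinitely often.

**Lemma 1.1.** *Let $v$ be normalized and let $j\ge1$. Every square $Q$ of side $r$ contains a square $Q'$ of side $r/j$ such that*
$$\operatorname{dist}(x\cdot v,\ r\mathbb Z)\le r/j\quad\text{for all }x\in Q'.$$

*Proof.* The interval $Q\cdot v$ has length $r$, so $p\cdot v\in r\mathbb Z$ for some $p\in Q$. Shrink $Q$ towards $p$, setting $Q'=p+(Q-p)/j$. Then $Q'\subset Q$ by convexity, and $Q'\cdot v$ is an interval of length $r/j$ containing $p\cdot v$. ∎

*Proof of Theorem 1.* Generation 0 consists of the square $[0,1]^2$. To form generation $n$, cut each square of generation $n-1$ into four equal squares. If $n=j^2$ for an integer $j$, also replace each of these quarters $Q$ by the square $Q'$ given by Lemma 1.1 for $v_j$ and $j$. Thus generation $n$ consists of $4^n$ squares with disjoint interiors, each of side
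$$r_n=\frac{2^{-n}}{\lfloor\sqrt n\rfloor!}.$$
Let $E_n$ be their union, and let $E=\bigcap_nE_n$. This is a compact subset of $[0,1]^2$.

We begin with the dimension. Fix $0<s<2$. Since $\log(\lfloor\sqrt n\rfloor!)=o(n)$, there is a constant $C$ such that
$$4^{-n}\le Cr_n^s\quad\text{for all }n.\tag{1.2}$$
Descend through the generations, each time choosing one of the four children of the current square with equal probability. The chosen squares close down on a point of $E$. Let $\mu$ be the distribution of this point.

Let $U$ be any square of side $\delta\in(0,1)$, and take $n$ with $r_n\le\delta<r_{n-1}$. The squares of generation $n-1$ that meet $U$ all lie in one square of side $3r_{n-1}$. By comparing areas, there are at most 9 of them. Each is chosen with probability $4^{-(n-1)}$, so
$$\mu(U)\le 9\cdot4^{-(n-1)}\le36\,Cr_n^s\le36\,C\delta^s.\tag{1.3}$$
Since $\mu(E)=1$, every cover of $E$ by squares of sides $\delta_i<1$ has $\sum_i\delta_i^s\ge1/(36C)$. Hence $\dim(E)\ge s$ for all $s<2$, that is, $\dim(E)=2$.

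We turn to the distances. Let $v$ be a vector that occurs infinitely often in our sequence, and let $j$ be any index with $v_j=v$. Let $r\le1$ be the side of the quarters that were shrunk at step $j^2$. By Lemma 1.1, the set $E\cdot v$ lies within $r/j$ of $r\mathbb Z$. Therefore
$$(E-E)\cdot v\subset[-1,1]\cap\big(r\mathbb Z+[-2r/j,\,2r/j]\big).$$
The $r$-periodic set on the right has measure at most $4r/j$ in each period, and $3/r$ or fewer periods cover $[-1,1]$. It follows that
$$|(E-E)\cdot v|_1\le12/j.\tag{1.4}$$
As $j$ can be arbitrarily large, $(E-E)\cdot v$ has measure 0. So does each of the sets $(E-E)\cdot b_k$, and (1.1) gives $|\Delta_X(E)|_1=0$. ∎

**Remark.** A compact set of infinite $\alpha$-dimensional Hausdorff measure has a compact subset of positive finite measure [F85, Chapter 5]. Hence $E$ has compact subsets of every dimension $\alpha\in(0,2]$, and their distance sets also have measure 0.

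## §2. PROOF OF THEOREM 2

The inclusion (1.1) holds by hypothesis. Since there are only countably many $b_k$, the sequence $v_j$ can be chosen as before. Lemma 1.1 and its proof apply unchanged to cubes in $\mathbb R^d$.

Choose positive integers $n_1<n_2<\cdots$ such that
$$h(r)\ge(j!\,r)^d\quad\text{for }0<r\le2^{-n_j}.\tag{2.1}$$
Repeat the construction of §1 starting from $[0,1]^d$, cutting each cube into $2^d$ equal cubes, and performing the $j$-th shrinking at step $n_j$ instead of step $j^2$. The proof of (1.4) does not depend on when the shrinkings take place, so $|\Delta_X(E)|_1=0$.

For $n_j\le n<n_{j+1}$, generation $n$ consists of $2^{dn}$ cubes of side $r_n=2^{-n}/j!$. Thus (2.1) gives
$$2^{-dn}\le h(r_n)\quad\text{for all }n\ge n_1,$$
which takes the place of (1.2). Define $\mu$ as in §1. Let $U$ be a cube of side $\delta\in(0,r_{n_1})$, and take $n$ with $r_n\le\delta<r_{n-1}$. Then $n>n_1$, and $U$ meets at most $3^d$ cubes of generation $n-1$. Hence
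$$\mu(U)\le3^d\,2^{-d(n-1)}\le6^d\,h(r_n)\le6^d\,h(\delta).$$
In particular $\mu$ has no atoms. Every set of diameter $\delta>0$ lies in a cube of side $\delta$, so summing over a cover of $E$ yields $H^h(E)\ge6^{-d}$. ∎

**Remark.** The hypothesis on $X$ holds whenever $BX$ has countably many extreme points, so Theorem 2 with $h(r)=r^d\log(1/r)$ for small $r$ recovers the result of [BDN21] quoted in §0. Indeed, for each finite set of extreme points that lies in a supporting hyperplane of $BX$, select one such hyperplane $\{x\cdot b=1\}$. Any $x\in\partial BX$ is a convex combination, with positive weights, of finitely many extreme points, and these lie in every supporting hyperplane at $x$. Hence $x\cdot b=1$ for one of the countably many selected vectors $b$.
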